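\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Lor}{\mathrm{SO}_0(1,2)}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calf}{\mathcal{F}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Inhomogeneous nearly K\"ahler structures]{A short existence proof for inhomogeneous nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}
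\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nearly K\"ahler $6$--manifolds are the links of cones with holonomy in $\mathrm{G}_2$. The first compact simply connected inhomogeneous examples were found by Foscolo and Haskins, on $S^6$ and on $S^3\times S^3$.

We give a short self-contained proof of their theorem. The cohomogeneity one equations are written as a polynomial system with a duality that exchanges the two kinds of singular orbit. One elementary monotonicity formula replaces the analysis of Calabi--Yau bubbles, and the example on $S^6$ is obtained by intersecting a plane path with a translate of itself. No rescaling limit, classification theorem or numerical computation is used.
\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}

\section{Introduction}

The cross product of imaginary octonions makes the round $6$--sphere an almost Hermitian manifold. Its fundamental $2$--form is not closed, but it obeys a first order system which, on any $6$--manifold, says that the metric cone carries a torsion-free $\mathrm{G}_2$--structure. To state this system, recall that an \emph{$\SU(3)$--structure} is a pair of forms $(\omega,\Omega)$ which at each point can be written as $\omega=\frac i2\sum\zeta_j\wedge\bar\zeta_j$ and $\Omega=\zeta_1\wedge\zeta_2\wedge\zeta_3$ in some complex coframe. It determines an almost complex structure $J$ and the metric $\sum|\zeta_j|^2$.

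\begin{definition}
An $\SU(3)$--structure is \emph{nearly K\"ahler} if
\begin{equation}\label{eq:NK}
d\omega=3\Real\Omega,\qquad d\Imag\Omega=-2\omega^2 .
\end{equation}
\end{definition}

Homogeneous examples on $S^6$, $S^3\times S^3$, $\C P^3$ and the flag manifold of $\C^3$ appear in the work of Wolf and Gray \cite{WG}, and Butruille \cite{But} showed that there are no other simply connected homogeneous ones. Podest\`a and Spiro \cite{PS1,PS2} reduced the search for compact examples of cohomogeneity one to a boundary value problem for an ODE system. Foscolo and Haskins \cite{FH} found new solutions of that problem, and so proved the following result.

\begin{mainthm}
Each of $S^6$ and $S^3\times S^3$ carries a nearly K\"ahler structure whose metric is not homogeneous. Both structures are invariant under a cohomogeneity one action of $\SU(2)\times\SU(2)$.
\end{mainthm}

Since then Sol\'e-Farr\'e \cite{SF} has studied the index of these examples, and a recent preprint of Zhou \cite{Zhou} constructs examples of cohomogeneity two on $S^2\times S^4$ by gluing. We know of no proof of the Main Theorem other than the original one. The purpose of this paper is to give a simpler one.

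We keep the shooting strategy of \cite{FH}, which has its roots in B\"ohm's work on Einstein metrics \cite{Bohm1}. Two $1$--parameter families of solutions leave a singular orbit $S^2$ or $S^3$, and they are matched, after a reflection, along their orbits of maximal volume. Solutions with a small singular orbit are close to a sine-cone, where the linearised problem is a Legendre equation. All of these ideas are due to Foscolo and Haskins. What changes is the work needed to carry them out.

\begin{enumerate}
\item In suitable variables the equations are polynomial, and a duality allows the two families to be constructed together from one singular initial value problem with two unknowns. The existence of a maximal volume orbit follows by integrating one identity. In \cite{FH} there are two singular problems with seven unknowns each, followed by an algebraic study of the space of maximal volume orbits and a continuity argument.
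\item Convergence to the sine-cone comes from a direct estimate, Proposition \ref{prop:estimate}. This removes the Calabi--Yau structures on the small resolution and the smoothing of the conifold, the two blow-up arguments that produce them, and the Einstein equations together with B\"ohm's functional \cite{Bohm2}.
\item For $S^6$ we follow the two families only as far as the round sphere, where they meet, and then use a chord argument of the kind studied by Hopf \cite{Hopf}. This removes a third rescaling limit, in which the singular $S^2$ becomes large. It also makes the case of $S^6$ independent of that of $S^3\times S^3$.
\item Inhomogeneity is detected on a totally geodesic surface. Neither Butruille's classification nor the theory of $3$--symmetric spaces is needed.
\end{enumerate}

No result of \cite{FH} is assumed. Beyond basic ODE theory and Riemannian geometry we use only the implicit function theorem and a standard consequence of the Jordan curve theorem. As in \cite{FH}, the argument says nothing about uniqueness.

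\subsection*{Plan of the paper}
Section \ref{sec:ode} introduces the ODE system and shows that its solutions give nearly K\"ahler structures. Two of the unknowns, $p$ and $q$, measure the deviation from the sine-cone. In Section \ref{sec:closing} we construct the two families and prove that they are smooth at the singular orbit. In Section \ref{sec:matching} we record the value of $\log(p+iq)$ on the maximal volume orbit. This gives two curves $\alpha$ and $\beta$ in $\C$, and a compact manifold results whenever a point of either curve differs by $\pm\pi i$ from a point of $\bar\beta$. Section \ref{sec:limit} shows that, as the singular orbit shrinks, both curves have real part tending to $-\infty$ and imaginary part greater than $\frac\pi2$. The two halves of the Main Theorem are deduced in Sections \ref{sec:S3S3} and \ref{sec:S6}.

\section{Invariant nearly K\"ahler structures and a polynomial ODE system}\label{sec:ode}

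In this section we produce nearly K\"ahler structures on the product of an interval with $S^2\times S^3$. The ansatz, in which a moving Lorentz frame describes an $\SU(2)$--structure on each orbit, is that of \cite[\S\S2--3]{FH} and builds on \cite{CS,FIMU,PS2}. Our unknowns are two entries of the frame and four ratios of entries. For an existence theorem it is enough to verify that the ansatz works, which we do in Proposition \ref{prop:NK}.

\subsection{Invariant forms on $S^2\times S^3$}
Let $G=\SU(2)\times\SU(2)$ be the group of pairs $(g_1,g_2)$ of unit quaternions, and let $N$ be its quotient on the right by the diagonal circle $\{(e^{\qi\phi},e^{\qi\phi})\}$. We identify $N$ with $S^2\times S^3\subset\Imag\HH\times\HH$ by
\[
(g_1,g_2)\longmapsto(\nu,h)=(g_1\qi g_1^{-1},\,g_2g_1^{-1}).
\]
Write $g_1^{-1}dg_1=e_1\qi+e_2\qj+e_3\qk$ and $g_2^{-1}dg_2=f_1\qi+f_2\qj+f_3\qk$, and abbreviate $e_2\wedge e_3$ to $e_{23}$. Then $de_1=-2e_{23}$, $df_1=-2f_{23}$, and cyclically. The forms
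\begin{gather*}
\eta=\tfrac23(e_1-f_1),\qquad \omega_0=\tfrac23(e_{23}+f_{23}),\qquad \omega_1=\tfrac23(e_{23}-f_{23}),\\
\omega_2=\tfrac23(e_2\wedge f_3+f_2\wedge e_3),\qquad \omega_3=\tfrac23(e_2\wedge f_2+e_3\wedge f_3)
\end{gather*}
descend to $G$--invariant forms on $N$ and satisfy
\begin{equation}\label{eq:structure}
d\eta=-2\omega_1,\quad d\omega_0=d\omega_1=0,\quad d\omega_2=3\eta\wedge\omega_3,\quad d\omega_3=-3\eta\wedge\omega_2 .
\end{equation}
Distinct $\omega_j$ have zero wedge product, and $-\omega_0^2=\omega_1^2=\omega_2^2=\omega_3^2$. The wedge product therefore identifies the span of $\omega_0,\omega_1,\omega_2$ with Minkowski space $\R^{1,2}$, of signature $(-++)$.

\subsection{The ODE system}
Let $(m,n)$ be $(2,3)$ or $(3,2)$. For $\Psi=(A,B,p,q,\kappa,\lambda)\in\R^6$ put
\[
K=A-npq,\qquad L=B+mpq,\qquad \mu=\kappa\lambda,
\]
and consider the system
\begin{equation}\label{eq:ode}
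\begin{aligned}
\dot\kappa&=K\kappa, &\quad \dot A&=-1-mp^2-KA, &\quad \dot p&=-nq-(mA+K)p,\\
\dot\lambda&=L\lambda, & \dot B&=-1-nq^2-LB, & \dot q&=mp-(nB+L)q .
\end{aligned}
\end{equation}
The geometric case is $(m,n)=(2,3)$, and this is meant unless we say otherwise. The case $(3,2)$ serves only to construct the second family of solutions. Let $\calu\subset\R^6$ be the $3$--manifold on which $\kappa,\lambda>0$, $AB>-1$ and
\begin{equation}\label{eq:constraints}
B-A=pq,\qquad \kappa^{-2}=1+A^2-p^2,\qquad \lambda^{-2}=1+B^2-q^2 .
\end{equation}

\begin{lemma}\label{lem:frame}
For either choice of $(m,n)$ the flow of \eqref{eq:ode} preserves $\calu$. Along a solution in $\calu$ the matrix
\[
\calf=\begin{pmatrix}
\mu(1+AB)&\mu(pB-q)&\mu(p+qA)\\
\kappa p&\kappa A&\kappa\\
\lambda q&-\lambda&\lambda B
\end{pmatrix}
\]
lies in $\Lor$, and each of its rows $(w,x,y)$ satisfies
\begin{equation}\label{eq:linear}
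\dot w=-mp\,x-nq\,y,\qquad \dot x=-mp\,w-y,\qquad \dot y=-nq\,w+x .
\end{equation}
\end{lemma}

\begin{proof}
The two lines of \eqref{eq:ode} say that the second and third rows solve \eqref{eq:linear}. The flow of \eqref{eq:linear} preserves $-w^2+x^2+y^2$, so it acts by elements of $\Lor$. The first row is the Lorentzian cross product of the other two and is therefore a solution as well. The equations \eqref{eq:constraints} say that the last two rows are orthonormal and spacelike. Hence, when $\kappa,\lambda>0$, we have $\Psi\in\calu$ exactly when $\calf\in\Lor$. This condition and the signs of $\kappa,\lambda$ are preserved.
\end{proof}

From now on all solutions lie in $\calu$. In the geometric case $B-A=pq$ gives
\begin{equation}\label{eq:KL}
K=4A-3B,\qquad L=3B-2A,\qquad \dot\mu=2A\mu,\qquad \tfrac{d}{dt}(\lambda\mu)=3B\lambda\mu .
\end{equation}
Let $W,X,Y$ be the $2$--forms whose coefficients in the basis $\omega_0,\omega_1,\omega_2$ are the three columns of $\calf$.

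\begin{prop}\label{prop:NK}
A solution of \eqref{eq:ode} on an interval $I$ defines a $G$--invariant nearly K\"ahler structure on $I\times N$ by
\[
\omega=\lambda\eta\wedge dt+\mu X,\qquad \Omega=\mu(-\omega_3+iY)\wedge(\lambda\eta+i\,dt).
\]
Its metric is the sum of $dt^2+\lambda^2\eta^2$ and a quadratic form in $e_2,e_3,f_2,f_3$.
\end{prop}

\begin{proof}
If $(X,Y)=(\omega_1,\omega_2)$, then $(\omega,\Omega)$ has the standard form in the coframe
\[
\zeta_1=\sqrt{2\mu/3}\,(e_2+ie_3),\qquad \zeta_2=-\sqrt{2\mu/3}\,(f_2-if_3),\qquad \zeta_3=\lambda\eta+i\,dt .
\]
The general case reduces pointwise to this one. Indeed, let $\mathrm{SL}(2,\R)$ act simultaneously on the pairs $(e_2,f_2)$ and $(e_3,f_3)$. It fixes $\omega_3$, and it acts on the span of $\omega_0,\omega_1,\omega_2$ by the symmetric square representation, whose image is $\Lor$. So $(\omega,\Omega)$ is an $\SU(3)$--structure with a metric of the stated form.

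Inverting $\calf$ gives $\omega_1=\kappa(-pW+AX+Y)$ and $\omega_2=\lambda(-qW-X+BY)$. By \eqref{eq:linear} and \eqref{eq:KL},
\begin{align*}
\partial_t(\mu X)&=\mu(2AX-2pW-Y)=2\lambda\omega_1-3\mu Y,\\
\partial_t(\lambda\mu Y)&=\lambda\mu(3BY-3qW+X)=3\mu\omega_2+4\lambda\mu X .
\end{align*}
For fixed $t$, \eqref{eq:structure} gives $dX=-3\lambda\eta\wedge\omega_3$ and $d(Y\wedge\eta)=-2\kappa X^2$ on $N$. Since $\Imag\Omega=\lambda\mu Y\wedge\eta-\mu\omega_3\wedge dt$, we obtain
\begin{align*}
d\omega&=-2\lambda\omega_1\wedge dt+(2\lambda\omega_1-3\mu Y)\wedge dt-3\lambda\mu\,\eta\wedge\omega_3=3\Real\Omega,\\
d\Imag\Omega&=-(3\mu\omega_2+4\lambda\mu X)\wedge\eta\wedge dt-2\mu^2X^2+3\mu\,\omega_2\wedge\eta\wedge dt=-2\omega^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Symmetries and explicit solutions}
Inspection of \eqref{eq:ode} and \eqref{eq:constraints} shows that solutions are preserved by time translations and by the two reflections
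\begin{align*}
(\tau_1\Psi)(t)&=(-A,-B,-p,q,\kappa,\lambda)(-t),\\
(\tau_2\Psi)(t)&=(-A,-B,p,-q,\kappa,\lambda)(-t).
\end{align*}
There is also a \emph{duality}
\[
(A,B,p,q,\kappa,\lambda)\longmapsto(B,A,-q,p,\lambda,\kappa),
\]
which takes solutions for $(m,n)$ to solutions for $(n,m)$ and exchanges $K$ and $L$.

The solution $p=q=0$, $A=B=\cot t$, $\kappa=\lambda=\sin t$ is the \emph{sine-cone}. The next two solutions describe the homogeneous structures on $S^3\times S^3$ and $S^6$ (compare \cite[\S4.2]{PS2}). We need only that they satisfy \eqref{eq:ode} and lie in $\calu$, which is checked by substitution.

\begin{example}\label{ex:S3S3}
For $0<t<\pi/\sqrt3$ take
\[
p=\tfrac12,\quad q=-\tfrac1{\sqrt3}\cot(\sqrt3t),\quad A=-\tfrac32q,\quad B=-q,\quad \kappa=\tfrac2{\sqrt3}\sin(\sqrt3t),\quad \lambda=1 .
\]
\end{example}

\begin{example}\label{ex:S6}
For $0<t<\pi/2$ take
\begin{gather*}
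p=\frac1{2\cos t},\qquad q=-\frac1{3\sin t},\qquad \kappa=2\sin t,\qquad \lambda=\tfrac32\cos t,\\
A=\tfrac12(\cot t-\tan t),\qquad B=\tfrac13(\cot t-2\tan t).
\end{gather*}
\end{example}

\section{Solutions that close on a singular orbit}\label{sec:closing}

We now construct two $1$--parameter families of solutions along which one factor of $N=S^2\times S^3$ collapses as $t\to0$. We then check that the nearly K\"ahler structure is smooth across the remaining sphere.

\subsection{The singular initial value problem}
We use the following form of the classical theorem of Briot and Bouquet.

\begin{lemma}\label{lem:BB}
Let $y_\epsilon$ be an analytic curve in $\R^2$ and let $H(\sigma,y)$ be an $\R^2$--valued function, analytic near each point $(0,y_\epsilon)$. Suppose that $H(0,y_\epsilon)=0$ and that no eigenvalue of $D_\epsilon=\partial_yH(0,y_\epsilon)$ is a positive integer. Then $\sigma\,dy/d\sigma=H(\sigma,y)$ has a unique analytic solution near $\sigma=0$ with $y(0)=y_\epsilon$, and this solution is jointly analytic in $(\sigma,\epsilon)$.
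\end{lemma}

\begin{proof}
The Taylor coefficients are determined recursively, because each $k-D_\epsilon$ with $k\ge1$ is invertible. For existence, consider the Banach space of series $c=\sum_{k\ge1}c_k\sigma^k$ with norm $\sum|c_k|$, and put $Ic=\sum c_k\sigma^k/k$. The map $(c,r,\epsilon)\mapsto c-H(r\sigma,y_\epsilon+Ic)$ into this space is analytic near $c=0$, $r=0$ and vanishes there. Its derivative in $c$ there is the isomorphism $c_k\mapsto(1-D_\epsilon/k)c_k$. The implicit function theorem gives a zero $c(r,\epsilon)$. For a small fixed $r>0$, the function $y_\epsilon+(Ic)(\sigma/r)$ is the required solution.
\end{proof}

\begin{prop}\label{prop:IVP}
Let $(m,n)$ be $(2,3)$ or $(3,2)$. For each $\epsilon>0$ there is a unique solution of \eqref{eq:ode}, defined for small $t>0$, such that $(tA,tB,p,tq,\kappa/t,\lambda)$ extends to an even analytic function of $t$ with value
\[
\Big(\frac{m+1}6,\ \frac1n,\ \frac1m,\ -\frac1n,\ \frac6{m+1},\ \epsilon\Big)
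\]
at $t=0$. This function is jointly analytic in $(t,\epsilon)$, and
\begin{equation}\label{eq:L0}
L=c_m(\epsilon^{-2}-1)\,t+O(t^3),\qquad c_2=\tfrac95,\quad c_3=\tfrac43 .
\end{equation}
\end{prop}

\begin{proof}
On the part of $\calu$ where $q<0<B$ we use the coordinates $\rho=-1/q$, $p$ and $\lambda$. By \eqref{eq:constraints},
\[
B=\frac R\rho,\qquad A=\frac{R+p}\rho,\qquad \kappa=\frac{\rho}{\sqrt{(R+p)^2+\rho^2(1-p^2)}},
\]
where $R=\sqrt{1+\rho^2(\lambda^{-2}-1)}$. These formulae give a point of $\calu$ for every $(\rho,p,\lambda)$ near $(0,\frac1m,\epsilon)$ with $\rho>0$. Since $m+n+1=mn=6$, the system becomes
\begin{equation}\label{eq:reduced}
\begin{gathered}
\dot\rho=(n+1)R-mp(1-\rho^2),\\
\rho\dot p=n-(m+1)Rp-6p^2,\qquad \rho\dot\lambda=(R-mp)\lambda .
\end{gathered}
\end{equation}
Taking $\sigma=\rho^2$ as the independent variable, we get an equation $\sigma\,dy/d\sigma=H(\sigma,y)$ for $y=(p,\lambda)$. Here $H=\rho(\dot p,\dot\lambda)/(2\dot\rho)$ is analytic in $(\sigma,p,\lambda)$, and
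\[
H(0,p,\lambda)=\frac{1-mp}{2(n+1-mp)}\,\big(n(1+p),\ \lambda\big).
\]
This vanishes at $y_\epsilon=(\frac1m,\epsilon)$, where its derivative has eigenvalues $-\frac{m+1}2$ and $0$. Lemma \ref{lem:BB} gives $p$ and $\lambda$ as analytic functions of $\rho^2$. Then $\dot\rho$ is an even analytic function of $\rho$ with value $n$ at $0$, so $\rho=nt+O(t^3)$ is odd and analytic in $t$. This proves existence. For any solution as in the statement, $p$ and $\lambda$ are analytic in $\rho^2$, so uniqueness also follows from Lemma \ref{lem:BB}.

Finally put $\delta=\epsilon^{-2}-1$, so that $R=1+\frac12\delta\rho^2+O(\rho^4)$, and write $p=\frac1m+p_2\rho^2+O(\rho^4)$. The equation for $\rho\dot p$ gives $(m+1+4n)p_2=-\frac{m+1}{2m}\delta$. Thus $p_2=-\delta/20$ for $m=2$ and $p_2=-\delta/18$ for $m=3$. Substituting in $L=(R-mp)/\rho$ gives \eqref{eq:L0}.
\end{proof}

\begin{definition}
For $b>0$ let $\Psi_b$ be the solution of Proposition \ref{prop:IVP} with $(m,n)=(2,3)$ and $\epsilon=b$. For $a>0$ let $\Phi_a$ be the dual of the solution with $(m,n)=(3,2)$ and $\epsilon=a$.
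\end{definition}

Both solve the geometric system, and we extend them to their maximal intervals of existence. These intervals begin at $t=0$, where
\begin{equation}\label{eq:initial}
\begin{aligned}
\Psi_b:&\quad (tA,\,tB,\,p,\,tq,\,\kappa/t,\,\lambda)=(\tfrac12,\tfrac13,\tfrac12,-\tfrac13,2,b),\\
\Phi_a:&\quad (tA,\,tB,\,tp,\,q,\,\kappa,\,\lambda/t)=(\tfrac12,\tfrac23,\tfrac12,\tfrac13,a,\tfrac32).
\end{aligned}
\end{equation}
By uniqueness, Example \ref{ex:S3S3} is $\Psi_1$ and Example \ref{ex:S6} is $\Psi_{3/2}$, while $\Phi_2(t)=(\tau_2\Psi_{3/2})(t-\frac\pi2)$.

\subsection{Smoothness at the singular orbit}
The conditions in the next lemma are those of \cite[\S4]{FH} and \cite[Proposition 6.1]{PS2}. We need only their sufficiency, which can be seen by writing down enough smooth forms.

\begin{lemma}\label{lem:smooth}
Let $(\omega,\Omega)$ be a nearly K\"ahler structure on $(0,t_0)\times N$ with
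\[
\omega=\lambda\eta\wedge dt+u_0\omega_0+u_1\omega_1+u_2\omega_2,
\]
where the coefficients are functions of $t$ that are analytic at $t=0$.
\begin{enumerate}
\item Suppose that $\lambda$ is even, the $u_j$ are odd, $\lambda(0)\ne0$, $u_1=2\lambda(0)t+O(t^3)$ and $u_0+u_2=O(t^3)$. Then, under the embedding $(t\nu,h)$ in $\Imag\HH\times S^3$, the structure extends smoothly over $\{0\}\times S^3$.
\item Suppose that $\lambda$ is odd, the $u_j$ are even, $\dot\lambda(0)u_0(0)\neq0$, $u_2(0)=0$ and $u_1-u_0=\dot\lambda(0)t^2+O(t^4)$. Then, under the embedding $(\nu,th)$ in $S^2\times\HH$, the structure extends smoothly over $S^2\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to extend $\omega$ as a smooth non-degenerate form. Indeed, $\Real\Omega=\frac13d\omega$ then extends. So does $J$, by the identity
\[
(JZ)\lrcorner\,\omega^3=-3\,(Z\lrcorner\Real\Omega)\wedge\Real\Omega,
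\]
valid for every $\SU(3)$--structure (compare \cite{Hit}). Hence $\Imag\Omega=-\Real\Omega(J\cdot,\cdot,\cdot)$ and the metric $\omega(\cdot,J\cdot)$ extend. By continuity $J^2=-1$, so the extended metric is non-degenerate and therefore positive. The remaining algebraic identities and \eqref{eq:NK} also hold by continuity.

(i) Put $\xi=t\nu$. The $\Imag\HH$--valued forms $\vartheta=h^{-1}dh$ and $\chi=d\xi+\frac12[\vartheta,\xi]$ make up a smooth coframe of $\Imag\HH\times S^3$. For $t>0$,
\[
g_1^{-1}\vartheta g_1=(f_1-e_1,\ f_2-e_2,\ f_3-e_3),\qquad g_1^{-1}\chi g_1=\big(dt,\ t(e_3+f_3),\ -t(e_2+f_2)\big).
\]
Inner and triple products are unchanged by conjugation, so we have the smooth forms
\begin{align*}
\textstyle\sum_j\vartheta_j\wedge\chi_j&=-\tfrac32(\eta\wedge dt+2t\omega_1), & \langle\xi,\vartheta\wedge\vartheta\rangle&=3t(\omega_0-\omega_2),\\
\langle\xi,\vartheta\rangle\wedge\langle\xi,\chi\rangle&=-\tfrac32t^2\eta\wedge dt, & \langle\xi,\chi\wedge\chi\rangle&=3t^3(\omega_0+\omega_2).
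\end{align*}
The form $\sum\vartheta_j\wedge\chi_j$ is non-degenerate, and the other three vanish at $\xi=0$. Now
\begin{multline*}
\omega=\frac{u_1}{2t}(\eta\wedge dt+2t\omega_1)+\frac{2t\lambda-u_1}{2t^3}\,t^2\eta\wedge dt\\
+\frac{u_0-u_2}{2t}\,t(\omega_0-\omega_2)+\frac{u_0+u_2}{2t^3}\,t^3(\omega_0+\omega_2).
\end{multline*}
By hypothesis the four fractions are analytic in $t^2=|\xi|^2$, and the first is nonzero at $0$.

(ii) We pull back by the submersion $S^3\times\HH\to S^2\times\HH$, $(g_1,\xi)\mapsto(g_1\qi g_1^{-1},\xi g_1^{-1})$, so that now $\xi=tg_2$. The forms $e_2,e_3$ and the four components of
\[
\chi=d\xi-\xi\qi\,e_1=g_2\big(dt-\tfrac32t\eta\,\qi+tf_2\,\qj+tf_3\,\qk\big)
\]
are a smooth basis of the $1$--forms that annihilate the fibres. We have $e_{23}=\frac34(\omega_0+\omega_1)$. The $\qi$--component of $\bar\chi\wedge\chi$ is a non-degenerate form in the components of $\chi$, and it equals $\frac32\big(2t\eta\wedge dt+t^2(\omega_1-\omega_0)\big)$. The components of $\bar\xi\chi$ show that $t\,dt$, $t^2\eta$, $t^2f_2$ and $t^2f_3$ are smooth and vanish at $\xi=0$. The same is then true of $t^3\eta\wedge dt$ and $t^2\omega_2$. Now
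\begin{multline*}
\omega=\frac{u_0+u_1}2(\omega_0+\omega_1)+\frac{u_1-u_0}{2t^2}\big(2t\eta\wedge dt+t^2(\omega_1-\omega_0)\big)\\
+\frac{t\lambda-u_1+u_0}{t^4}\,t^3\eta\wedge dt+\frac{u_2}{t^2}\,t^2\omega_2 .
\end{multline*}
The four fractions are analytic in $|\xi|^2$, and the first two are nonzero at $0$.
\end{proof}

\begin{corollary}\label{cor:smooth}
The structure defined by $\Psi_b$ satisfies the conditions of Lemma \ref{lem:smooth}(i), and the structure defined by $\Phi_a$ satisfies those of Lemma \ref{lem:smooth}(ii).
\end{corollary}

\begin{proof}
Here $u_0=\mu^2(pB-q)$, $u_1=\mu\kappa A$ and $u_2=-\lambda\mu$, so the parities follow from Proposition \ref{prop:IVP}. For $\Psi_b$, \eqref{eq:initial} gives $(u_0,u_1,u_2)=(2b^2,2b,-2b^2)\,t+O(t^3)$. For $\Phi_a$ it gives $\dot\lambda(0)=\frac32$, $\mu=\frac32at+O(t^3)$, $u_0(0)=u_1(0)=\frac34a^2$ and $u_2=O(t^2)$. Since $X$ is a unit vector of $\R^{1,2}$, it follows that
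\[
u_1-u_0=\frac{\mu^2-u_2^2}{u_0+u_1}=\tfrac32t^2+O(t^4).\qedhere
\]
\end{proof}

\section{Maximal volume orbits and matching}\label{sec:matching}

In this section we show that every member of the two families reaches an orbit of maximal volume. We then reduce the Main Theorem to a question about two plane curves.

\subsection{Existence of the maximal volume orbit}
The volume of $\{t\}\times N$ is proportional to $\lambda\mu^2$, whose logarithmic derivative is
\[
l=2K+3L=2A+3B .
\]
From \eqref{eq:ode} and $B-A=pq$ we find
\begin{equation}\label{eq:l}
\dot l=-5-2A^2-3B^2-4p^2-9q^2-6p^2q^2 .
\end{equation}
Where $l=0$ we have $A=-\frac35pq$ and $B=\frac25pq$. So \emph{a point of $\calu$ with $l=0$ is determined by $z=p+iq$}.

\begin{prop}\label{prop:max}
Along each of the solutions $\Phi_a$ and $\Psi_b$ the function $l$ vanishes at exactly one time $T$.
\end{prop}

\begin{proof}
The function $l$ is strictly decreasing, and it is positive for small $t$. Suppose that it is positive on the whole maximal interval $(0,t_*)$, and fix $t_0\in(0,t_*)$. Integrating \eqref{eq:l} shows that $t_*<\infty$ and that $A,B,p,q,pq\in L^2(t_0,t_*)$. Thus $K,L,p,q$ are integrable on $(t_0,t_*)$. It follows that $\log\kappa$ and $\log\lambda$ are bounded there, and Gr\"onwall's inequality applied to \eqref{eq:linear} bounds $\calf$. The last two rows of $\calf$ then bound $A,B,p,q$. The solution is therefore bounded as $t\to t_*<\infty$, contrary to maximality.
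\end{proof}

\subsection{Two plane curves}
The equations for $p$ and $q$ in \eqref{eq:ode} can be read as a homogeneous linear system, so $z$ never vanishes along $\Phi_a$ or $\Psi_b$. By \eqref{eq:initial}, $p>0$ for small $t$. Let $\theta(t)$ be the continuous argument of $z(t)$ that lies in $(-\frac\pi2,\frac\pi2)$ for small $t$. Winding angles of this kind are used for Einstein metrics in \cite{Bohm1,NW}. The equivalent linear system for $(\kappa p,\lambda q)$ appears in \cite[\S2]{SF}, where it is used to determine the signs of these functions.

\begin{definition}
Let $\alpha(a)$ and $\beta(b)$ be the values of $\log|z(T)|+i\theta(T)$ for $\Phi_a$ and $\Psi_b$ respectively.
\end{definition}

\begin{lemma}\label{lem:curves}
The curves $\alpha,\beta\colon(0,\infty)\to\C$ have the following properties.
\begin{enumerate}
\item They are continuous.
\item $\Imag\beta(1)=0$ and $\alpha(2)=\overline{\beta(3/2)}$.
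\item No two points of $\alpha$ differ by $\pi i$, and no two points of $\beta$ differ by $\pi i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{prop:IVP}, for all parameters near a given one there is a common $t_0>0$ such that $p,l>0$ on $(0,t_0]$. The solution at $t_0$, and hence $\theta(t_0)$, depends continuously on the parameter. The claim follows from continuous dependence on initial data and $\dot l<0$.

(ii) In Example \ref{ex:S3S3} we have $p>0$ throughout and $l=-6q$, so $\theta(T)=0$. The solutions $\Psi_{3/2}$ and $\Phi_2$ are related by $\tau_2$, so their values of $z(T)$ are conjugate. Both have $p>0$ throughout, so their values of $\theta(T)$ are opposite.

(iii) Suppose that $\alpha(a)-\alpha(a')=\pi i$. The symmetry $\tau_1\tau_2$ changes the sign of $z$ and nothing else. So $\Phi_a$ and $\tau_1\tau_2\Phi_{a'}$ pass through the same point of $\{l=0\}$, and they agree up to a time translation. But near the left end of the maximal interval $p$ is positive for the first and negative for the second. The same argument applies to $\beta$.
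\end{proof}

\subsection{Matching and inhomogeneity}
The next lemma is the case of the doubling and matching constructions of \cite[\S5]{FH} that we need. It uses only the reflection $\tau_1$.

\begin{lemma}\label{lem:match}
Let $a,b>0$.
\begin{enumerate}
\item If $\beta(b)-\overline{\beta(b)}=\pm\pi i$, then $\Psi_b$ defines a smooth $G$--invariant nearly K\"ahler structure on $S^3\times S^3$.
\item If $\alpha(a)-\overline{\beta(b)}=\pm\pi i$, then $\Phi_a$ defines a smooth $G$--invariant nearly K\"ahler structure on $S^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be $\Psi_b$ in case (i) and $\Phi_a$ in case (ii). The reflection $\tau_1$ sends $z$ to $-\bar z$, so by hypothesis $\Psi$ and $\tau_1\Psi_b$ pass through the same point of $\{l=0\}$. Hence $\Psi(t)=(\tau_1\Psi_b)(t-t_*)$ on $(0,t_*)$, where $t_*$ is the sum of the two maximal volume times. Proposition \ref{prop:NK} gives a nearly K\"ahler structure on $(0,t_*)\times N$, and by Corollary \ref{cor:smooth} it closes smoothly at $t=0$.

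In the variable $s=t_*-t$ the coefficients of $\omega$ are $(-\lambda,u_0,-u_1,u_2)(s)$, where $\lambda$ and the $u_j$ are those of $\Psi_b$. These sign changes preserve the conditions of Lemma \ref{lem:smooth}(i). So the structure also closes smoothly at $t=t_*$, with normal coordinate $s\nu$. In the two cases the maps
\begin{align*}
(t,\nu,h)&\longmapsto\big(\cos\tfrac{\pi t}{t_*}+\nu\sin\tfrac{\pi t}{t_*},\ h\big)\in S^3\times S^3,\\
(t,\nu,h)&\longmapsto\big(\nu\cos\tfrac{\pi t}{2t_*},\ h\sin\tfrac{\pi t}{2t_*}\big)\in S^6\subset\Imag\HH\oplus\HH
\end{align*}
extend to diffeomorphisms from the resulting closed manifold.
\end{proof}

As in \cite{FH}, we test for homogeneity with the function $\ddot\lambda/\lambda$. We deduce its constancy from the classical fact that totally geodesic submanifolds inherit homogeneity \cite[Chapter VII]{KN}, whose short proof is included.

\begin{lemma}\label{lem:inhom}
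The metric of Lemma \ref{lem:match}(i) is inhomogeneous if $b<1$. The metric of Lemma \ref{lem:match}(ii) is inhomogeneous if $b\ne\frac32$.
\end{lemma}

\begin{proof}
The diagonal circle in $G$ acts on $(\nu,h)$ by conjugation. One component of its fixed set in $(0,t_*)\times N$ is the surface $\Sigma=\{(t,\qi,e^{\qi\phi})\}$, which is therefore totally geodesic. By Proposition \ref{prop:NK} its metric is $dt^2+\frac49\lambda^2d\phi^2$, with Gauss curvature $-\ddot\lambda/\lambda$.

Suppose that the ambient metric is homogeneous, so that Killing fields span every tangent space. Because $\Sigma$ has zero second fundamental form, their tangential parts are Killing fields of $\Sigma$. These span each tangent plane, so $\Sigma$ has constant curvature. Evaluating at the end $t=t_*$ with \eqref{eq:L0}, we get
\[
\ddot\lambda=\tfrac95(b^{-2}-1)\lambda\quad\text{on }(0,t_*),\qquad \lambda(t_*)=b,\qquad\dot\lambda(t_*)=0 .
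\]
In case (i) we also have $\dot\lambda(0)=0$. This is impossible for $b<1$, since then $\ddot\lambda>0$. In case (ii) we have $\lambda(0)=0$ and $\dot\lambda(0)=\frac32$. Comparing the values of the first integral $\dot\lambda^2-\frac95(b^{-2}-1)\lambda^2$ at the two ends gives $\frac94=\frac95(b^2-1)$, that is, $b=\frac32$.
\end{proof}

\section{The two families for small values of the parameter}\label{sec:limit}

This section contains the main estimate of the paper. Throughout, the solution under consideration is either $\Phi_\epsilon$ or $\Psi_\epsilon$, and $T$ is its maximal volume time. We first show that the solution passes within $O(\epsilon)$ of the maximal volume orbit $A=B=p=q=0$ of the sine-cone. Linearising along the sine-cone then gives a lower bound for $\theta(T)$.

\subsection{A monotonicity formula}

\begin{prop}\label{prop:estimate}
If $\epsilon\le\frac12$, then there is a time $t_1\in[T-2\epsilon,T]$ at which $|A|,|B|,|p|,|q|\le2\epsilon$.
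\end{prop}

\begin{proof}
By \eqref{eq:L0}, its dual and \eqref{eq:initial}, the inequalities
\[
K>0,\qquad L>0,\qquad\kappa<1,\qquad\lambda<1
\]
hold for small $t>0$. Since $2K+3L$ vanishes at $T$, there is a first time $t_1\le T$ at which one of them fails.

We claim that $\kappa(t_1)=1$ or $\lambda(t_1)=1$. By \eqref{eq:ode} and \eqref{eq:KL},
\begin{align*}
\dot L&=-1+4p^2-9q^2+2KA-3LB,\\
\dot K&=-1-8p^2+9q^2-4KA+3LB .
\end{align*}
If $L=0$ then $(A,B,K)=-(3,2,6)pq$, and if $K=0$ then $(A,B,L)=(3,4,6)pq$. With \eqref{eq:constraints} this gives
\begin{align*}
L=0&\ \Longrightarrow\ \dot L=(4p^2-1)(1+9q^2),\quad \lambda^{-2}-1=(4p^2-1)q^2,\\
K=0&\ \Longrightarrow\ \dot K=(9q^2-1)(1+8p^2),\quad \kappa^{-2}-1=(9q^2-1)p^2 .
\end{align*}
So while $\kappa,\lambda<1$, each of $K$ and $L$ has positive derivative wherever it vanishes, and neither can reach zero from above. This proves the claim.

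Put $S=2p^2+3q^2$. From \eqref{eq:ode} and \eqref{eq:KL} we have
\[
\tfrac d{dt}(\mu p)=-3\mu q-K\mu p,\qquad \tfrac d{dt}(\mu q)=2\mu p-2L\mu q,
\]
and hence
\begin{equation}\label{eq:monotone}
\tfrac d{dt}(\mu^2S)=-4\mu^2(Kp^2+3Lq^2)\le0\qquad\text{on }(0,t_1].
\end{equation}
By \eqref{eq:initial}, the limit of $\mu^2S$ as $t\to0$ is $\frac98\epsilon^2$ for $\Phi_\epsilon$ and $\frac43\epsilon^2$ for $\Psi_\epsilon$. Thus $\mu^2S\le2\epsilon^2$ at $t_1$.

At time $t_1$ the inequalities $K,L\ge0$ give $0\le2A\le3B\le4A$. We apply \eqref{eq:constraints} in the two cases of the claim. If $\lambda=1$, then $B=|q|$, $A\le\frac32|q|$ and $\mu^{-2}=\kappa^{-2}\le1+A^2$. If $\kappa=1$, then $A=|p|$, $B\le\frac43|p|$ and $\mu^{-2}=\lambda^{-2}\le1+B^2$. In both cases $A^2,B^2\le S$ and $\mu^{-2}\le1+S$. Therefore $S\le2\epsilon^2(1+S)$, and so $S\le4\epsilon^2$. This gives the four bounds. Finally $l(t_1)\le10\epsilon$ and $\dot l\le-5$, so $T-t_1\le2\epsilon$.
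\end{proof}

\subsection{Linearisation along the sine-cone}

\begin{theorem}\label{thm:limit}
As $\epsilon\to0$, both $\Real\alpha(\epsilon)$ and $\Real\beta(\epsilon)$ tend to $-\infty$. For all sufficiently small $\epsilon$, both $\Imag\alpha(\epsilon)$ and $\Imag\beta(\epsilon)$ are greater than $\frac\pi2$.
\end{theorem}

\begin{proof}
The equations for $(A,B,p,q)$ in \eqref{eq:ode} form a closed polynomial system. By Proposition \ref{prop:estimate} and continuous dependence on initial data,
\begin{equation}\label{eq:converge}
(A,B,p,q)(T+r)\longrightarrow(-\tan r,-\tan r,0,0)\qquad\text{as }\epsilon\to0,
\end{equation}
uniformly for $r$ in any compact subinterval of $(-\frac\pi2,\frac\pi2)$. In particular the left side is defined on such an interval when $\epsilon$ is small. Taking $r=0$ proves the first assertion.

Suppose that $\theta(T)\le\frac\pi2$ along a sequence $\epsilon\to0$. Wherever $p=0$ we have $\dot p=-3q$, and so $\dot\theta=3$. Thus $\theta$ crosses $\pm\frac\pi2$ only upwards, and it follows that $p>0$ on $(0,T)$. The functions $z(T+r)/|z(T)|$ have modulus one at $r=0$, and they solve real linear systems whose coefficients converge by \eqref{eq:converge}. A subsequence therefore converges to a nonzero solution $\hat p+i\hat q$ of
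\[
\frac{d\hat p}{dr}=-3\hat q+3\hat p\tan r,\qquad \frac{d\hat q}{dr}=2\hat p+4\hat q\tan r,
\]
with $\hat p\ge0$ on $(-\frac\pi2,0]$. Regard $P=\hat p\cos^3r$ and $Q=\hat q\cos^4r$ as functions of $s=-\sin r\in[0,1)$. Then $(1-s^2)P'=3Q$ and $Q'=-2P$. So $P$ is a non-negative solution, not identically zero, of Legendre's equation
\[
\big((1-s^2)P'\big)'+6P=0 .
\]
An interior zero of $P$ would be a double zero, so $P>0$ on $(0,1)$.

Another solution is $P_0=3s^2-1$. The Wronskian $C=(1-s^2)(P'P_0-PP_0')$ is constant, and evaluating it at the zero $s=1/\sqrt3$ of $P_0$ shows that $C<0$. On $(1/\sqrt3,1)$ we have $P/P_0>0$ and
\[
\Big(\frac P{P_0}\Big)'=\frac C{(1-s^2)P_0^2}.
\]
The right side is negative and not integrable at $s=1$. Hence $P/P_0\to-\infty$, a contradiction.
\end{proof}

\section{An inhomogeneous structure on $S^3\times S^3$}\label{sec:S3S3}

For $S^3\times S^3$ it remains only to apply the intermediate value theorem between the sine-cone and the homogeneous solution.

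\begin{theorem}\label{thm:S3S3}
For some $b\in(0,1)$ the solution $\Psi_b$ gives a nearly K\"ahler structure on $S^3\times S^3$ whose metric is not homogeneous.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:curves} the function $\Imag\beta$ is continuous and vanishes at $b=1$. By Theorem \ref{thm:limit} it exceeds $\frac\pi2$ for small $b$. So $\Imag\beta(b)=\frac\pi2$ for some $b\in(0,1)$, and Lemmas \ref{lem:match}(i) and \ref{lem:inhom} apply.
\end{proof}

\section{An inhomogeneous structure on $S^6$}\label{sec:S6}

The round sphere joins the curves $\bar\beta$ and $\alpha$ into a single path, and we look for two points of this path that differ by $\pi i$. We use the following standard consequence of the Jordan curve theorem: two paths in a closed half-plane must meet if their four endpoints are distinct, lie on the boundary line, and alternate along it.

\begin{theorem}\label{thm:S6}
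For some $a\in(0,2)$ the solution $\Phi_a$ gives a nearly K\"ahler structure on $S^6$ whose metric is not homogeneous.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:limit} there is $\epsilon_0\in(0,1)$ such that $\Imag\alpha$ and $\Imag\beta$ exceed $\frac\pi2$ on $(0,\epsilon_0]$. Choose $c\in\R$ smaller than all values of $\Real\alpha$ on $[\epsilon_0,2]$ and of $\Real\beta$ on $[\epsilon_0,\frac32]$. Both real parts tend to $-\infty$ at $0$, so there are largest parameters $a_0,b_0\in(0,\epsilon_0)$ with $\Real\alpha(a_0)=\Real\beta(b_0)=c$.

Let $\gamma$ be the path that follows $\bar\beta$ from $b=b_0$ to $b=\frac32$, and then follows $\alpha$ from $a=2$ back to $a=a_0$. It is continuous by Lemma \ref{lem:curves}(i) and (ii), and it lies in the half-plane $\{\Real\ge c\}$. Its endpoints are $c+iy_0$ and $c+iy_1$ with $y_0<-\frac\pi2$ and $y_1>\frac\pi2$. Since
\[
y_0<y_0+\pi<y_1<y_1+\pi,
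\]
the paths $\gamma$ and $\gamma+\pi i$ meet. In other words, two points of $\gamma$ differ by $\pi i$.

By Lemma \ref{lem:curves}(iii) these two points do not both lie on $\alpha$, and they do not both lie on $\bar\beta$. In particular neither is the junction $\alpha(2)=\overline{\beta(3/2)}$, which lies on both curves. Hence
\[
\alpha(a)-\overline{\beta(b)}=\pm\pi i\qquad\text{for some }a<2\text{ and }b<\tfrac32,
\]
and Lemmas \ref{lem:match}(ii) and \ref{lem:inhom} apply.
\end{proof}

Theorems \ref{thm:S3S3} and \ref{thm:S6} together prove the Main Theorem.

\end{document}
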